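# Short proofs of the minimal surface entropy theorems for finite-volume hyperbolic 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Theorems A–D of Jiang and Vargas Pallete, with fewer hypotheses in B and D. Rigidity under a sectional curvature bound follows from the area deficit of geodesic triangles. The scalar curvature theorem near the hyperbolic metric follows from a calibration and an $L^2$ energy estimate. We also observe that the rigidity hypothesis of Theorem C forces the manifold to be closed.

## 1. Introduction

Let $(M,h_0)=\Gamma\backslash\mathbb H^3$ be orientable and of finite volume. All metrics are smooth and complete. Put $G=\mathrm{PSL}_2(\mathbb C)$, and let $m$ be the Haar probability measure on the frame bundle $\Gamma\backslash G$.

Let $\mathcal S_\epsilon$ be the set of conjugacy classes of closed orientable surface subgroups $\Pi<\Gamma$ whose limit set is a $(1+\epsilon)$-quasicircle. These groups are quasi-Fuchsian and contain no parabolics. Write $\operatorname{area}_h(\Pi)$ for the infimum of $h$-area in the corresponding homotopy class. Lipschitz maps and immersions give the same infimum.

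We use the following facts from [Uh, Se]. If $\epsilon\le\epsilon_0$, then $M_\Pi=\Pi\backslash\mathbb H^3$ contains a unique closed minimal surface $S=S_\Pi$. Its principal curvatures $\pm\lambda$ satisfy $|\lambda|\le C\epsilon\le\frac12$. The normal exponential map identifies $M_\Pi$ with $S\times\mathbb R$, and
$$\mathrm{vol}_{h_0}=J\,dr\wedge dA,\qquad J=\cosh^2r-\lambda^2\sinh^2r\ge1+r^2/2. \tag{1}$$
Thus $S$ minimizes area. Its curvature is $-1-\lambda^2$, so
$$|S|:=\operatorname{area}_{h_0}(\Pi)=(1+O(\epsilon^2))\,2\pi|\chi(S)|. \tag{2}$$

Let $\mu_\Pi$ be the normalized Liouville measure of $T^1S$, viewed on $\Gamma\backslash G$ through the frames $(e_1,e_2,\nu)$, where $\nu$ is the unit normal. Let $\mathcal S^m_\epsilon\subset\mathcal S_\epsilon$ consist of the classes with $\mu_\Pi$ within $\epsilon$ of $m$, in a fixed metric for the weak topology. Define
$$\overline E(h)=\lim_{\epsilon\to0}\limsup_{L\to\infty}\frac{\ln\#\{\Pi\in\mathcal S_\epsilon:\operatorname{area}_h(\Pi)\le4\pi(L-1)\}}{L\ln L}.$$
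Define $\underline E$ with $\liminf$, and define $\overline E_m,\underline E_m$ with $\mathcal S_\epsilon^m$. The upper and lower versions agree by Proposition 2, so we write $E$ and $E_m$. We denote scalar curvature by $\mathrm{Sc}$.

**Theorem.**

- **(A)** $E(h_0)=E_m(h_0)=2$.
- **(B)** If $\sec(h)\le-1$, then $E(h)\ge2$. If $h$ is also bilipschitz to $h_0$, equality holds exactly when $h$ is isometric to $h_0$.
- **(C)** If $H^1(\Gamma;\mathfrak{so}(4,1))=0$ and $\mathrm{Sc}(h)\ge-6$, then $E(h)\le2$, with equality exactly when $h$ is isometric to $h_0$.
- **(D)** There is $\epsilon_1(M)>0$ such that, if $\|h-h_0\|_{C^0}\le\epsilon_1$ and $\mathrm{Sc}(h)\ge-6$, then $E_m(h)\le2$, with equality exactly when $h$ is isometric to $h_0$.

### Previous results

For closed $M$, Calegari, Marques and Neves [CMN] proved $E(h_0)=2$ and (B). Lowe [Lo] proved (C), and Lowe and Neves [LN] proved (D) without the closeness assumption. Equidistributed surfaces in closed manifolds were constructed in [La, LN, AA].

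The finite-volume statements are Theorems A–D of Jiang and Vargas Pallete [JV], whose proof is the only one I know. For equality in (B) they also assume $\sec(h)\ge-k^2$. In (D) they also assume that $h$ is asymptotically cusped and that $\|\mathrm{Rm}\|_{C^1}<\infty$.

### What is new

1. The proof of (B) uses only geodesic triangles for the metric $h$. It needs no $h$-minimal surfaces and no lower curvature bound. The theorems of Ratner, Shah and Mozes–Shah are not used anywhere in this paper.
2. For (D), a calibration shows that the area deficit is at most *quadratic* in $\|h-h_0\|_{H^2}$ (Lemma 8). A crude energy estimate then suffices. This replaces the weighted maximal regularity theory of [JV2], the persistence of cusp asymptotics, and the construction and analysis of a limiting eigentensor. It also removes the two extra hypotheses.
3. The hypothesis of (C), which is the definition of infinitesimal rigidity in [JV], never holds when $M$ has a cusp (Lemma 10). The closed case follows quickly from the lemmas used for (D).

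One could ask for a cusped variant of (C) that assumes only the absence of $L^2$ trace-free Codazzi tensors. That is a different statement from the one in [JV], and I do not prove it.

The two substantial inputs for cusped manifolds are the Kahn–Wright construction and Bamler's stability theorem. Both are also inputs to [JV], and both are stated below. No result of [JV] or [JV2] is used.

## 2. Entropy and area ratio

Put
$$a_h(\Pi)=\frac{\operatorname{area}_h(\Pi)}{2\pi|\chi(S_\Pi)|},\qquad a(h)=\lim_{\epsilon\to0}\inf_{\mathcal S_\epsilon}a_h,\qquad a_m(h)=\lim_{\epsilon\to0}\inf_{\mathcal S^m_\epsilon}a_h.$$
Section 3 shows that these sets are nonempty. Fix $o\in M$.

**Lemma 1.** For $\Pi\in\mathcal S_{\epsilon_0}$ we have $\int_Sd(o,\cdot)\le C|S|$, with $C=C(M,o)$.

*Proof.* Let $s$ be the height function on disjoint cusp neighbourhoods, extended by zero. Where $s>0$ we have $\nabla^2s=ds^2-h_0$, so minimality gives $\Delta_Ss\le-1$. Hence the $C^{1,1}$ function $s^2/2$ satisfies $\Delta_S(s^2/2)\le1-s$ almost everywhere. Integrate and use $d(o,\cdot)\le s+C$. ∎

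The next formula appears for closed $M$ in [MN]. The count follows [KM2]; see [HRW] for another treatment of the cusps.

**Proposition 2.** For every metric $h$, we have $\underline E=\overline E=2/a(h)$ and $\underline E_m=\overline E_m=2/a_m(h)$, with values in $[0,\infty]$.

*Proof.* We first show that $\mathcal S_{\epsilon_0}$ contains at most $(Cg)^{2g}$ classes of genus $g$.

Let $\sigma$ be the conformal hyperbolic metric on $S$. The maximum principle gives $\sigma/2\le h_0|_S\le\sigma$. Since $\Pi$ has no parabolics, the injectivity radius of $\sigma$ is at least half the length of a shortest closed geodesic of $M$.

For a fixed small $\varrho$, take a Delaunay triangulation of a maximal $\varrho$-separated set in $(S,\sigma)$. Its edges have length at most $1$. It has degree at most $k$ and at most $kg$ vertices and edges, where $k=k(M)$. There are at most $(Cg)^{2g}$ such combinatorial triangulations [KM2, Lemma 2.2]. Lemma 1, applied to disjoint balls about the vertices, gives $\sum_vd(o,v)\le Cg$.

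Join each vertex to $o$ by a shortest path in $M$. Each edge $e$ then determines an element $\gamma_e\in\Gamma$, and these labels determine $\Pi$ up to conjugacy. Writing $|\gamma|=d(\tilde o,\gamma\tilde o)$, we have $\sum_e|\gamma_e|\le Cg$. The sum $Z=\sum_{\gamma\in\Gamma}e^{-3|\gamma|}$ is finite, so there are at most $e^{3Cg}Z^{kg}$ labellings. This proves the count.

If $0<b<a(h)$ and $\epsilon$ is small, every class counted at level $L$ has $g-1\le(L-1)/b$. Thus $\overline E\le2/b$.

Conversely, fix $\Pi\in\mathcal S_\epsilon$ of genus $g$ and fix $b>a_h(\Pi)$. For large $n$, the group $\Pi$ has at least $(n!)^{2g-2}$ subgroups of index $n$ [MP]. They have the same limit set and measure as $\Pi$, and area at most $n\operatorname{area}_h(\Pi)$.

The stabilizer $\hat\Pi<\Gamma$ of the limit set acts properly on its convex hull, on which $\Pi$ acts cocompactly. So $[\hat\Pi:\Pi]<\infty$, and each $\Gamma$-conjugacy class contains at most $n[\hat\Pi:\Pi]$ of these subgroups. Taking $n=\lfloor (L-1)/(b(g-1))\rfloor$ shows that the $\liminf$ at this $\epsilon$ is at least $2/b$. Hence $\underline E\ge2/a(h)$.

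Both arguments apply unchanged to $\mathcal S^m_\epsilon$. ∎

## 3. Equidistributed triangles and the proof of (A)

We follow the ideal triangle approach of [La, AA]. Cut a pair of pants $P\subset S_\Pi$ along its three seams into two hexagons. A lifted hexagon meets three lifted cuffs. Orient these as the boundary of $P$, and let $\gamma_1,\gamma_2,\gamma_3\in\Pi$ be the corresponding translations, in cyclic order.

We call their attracting fixed points $(\gamma_3^+,\gamma_2^+,\gamma_1^+)$ a *triple* of $P$. They span a geodesic ideal triangle in $\tilde S$. The triangles of the two hexagons fill $P$ up to measure zero; this is Thurston's spinning construction [Th]. Identifying $x\in G$ with $x(0,1,\infty)$, we regard the six triples of $P$ as points of $\Gamma\backslash G$.

### The Kahn–Wright construction

Fix a small $\eta>0$ and let $R\to\infty$ through the integers. A closed geodesic is *good* if its complex length is within $2\eta$ of $2R$. A pair of pants is *good* if its three complex half-lengths are within $\eta$ of $R$. Its *feet* on a cuff $\gamma$ are the initial vectors of the two seams, viewed in the flat torus $N^1\gamma$ of unit normals.

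Let $\lambda_\gamma$ be the uniform probability measure on $N^1\gamma$. Let $\mathcal C$ be the set of good geodesics of cusp height less than $50\log R$. We quote three facts from [KW].

- **(K1)** [§3.1] The set $\mathcal C$ contains all but a fraction $o(1)$ of the good geodesics.
- **(K2)** [§3.3] For $\gamma\in\mathcal C$ and $B\subset N^1\gamma$, the number of feet of good pants in $B$ lies between $(1-\theta)n_\gamma\lambda_\gamma(B^{-\theta})$ and $(1+\theta)n_\gamma\lambda_\gamma(B^{\theta})$. Here $B^{\pm\theta}$ are the outer and inner $\theta$-neighbourhoods, $\theta\to0$ uniformly in $\gamma$, and the numbers $n_\gamma$ are within a bounded factor of one another.
- **(K3)** [Theorem 2.2 and §§4–5] There is a closed, oriented, possibly disconnected surface whose components lie in $\mathcal S_\epsilon$, where $\epsilon\to0$ with $\eta$. It contains every good pair of pants with all cuffs in $\mathcal C$, in both orientations and with one common multiplicity. The rest consists of planar surfaces, called umbrellas. These replace, with the same multiplicity, the pairs $(P,\gamma)$ with $\gamma\in\mathcal C$ and another cuff of $P$ outside $\mathcal C$. The total number of boundary curves of umbrellas is $o(1)$ times the number of pants.

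For closed $M$ there is no cutoff and there are no umbrellas [KM1, AA].

We also use two facts from dynamics. The frame flow is ergodic for $m$, by Moore's theorem. Closed geodesics equidistribute jointly with their holonomies [MMO], so the average of $\lambda_\gamma$ over oriented good geodesics tends to $m$.

**Proposition 3.** There are $\epsilon_j\to0$ and finite disjoint unions $F_j$ of surfaces $S_\Pi$, with $\Pi\in\mathcal S_{\epsilon_j}$, having pants decompositions whose triples equidistribute to $m$.

*Proof.* Take the surface in (K3) and cut the umbrellas into pants. Since umbrellas are planar, the new pants form a fraction $o(1)$ of the total. So do the replaced pairs $(P,\gamma)$. We may ignore both.

For each hexagon of a good pair of pants and each of its three cuff sides, take the frame at the initial foot. Flow it along the cuff for time $R/2$, and call the result $x$.

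The frame flow acts on $N^1\gamma$ by translations. By (K2) and (K3), the distribution of the frames $x$ therefore has the same limits as $\sum n_\gamma\lambda_\gamma/\sum n_\gamma$. By (K1) and [MMO], each such limit is a flow-invariant probability measure bounded by a multiple of $m$. By ergodicity it equals $m$.

It remains to compare $x$ with the corresponding triple. In the upper half-space, put the cuff on the axis from $0$ to $\infty$. Label its unit normals by their endpoints in $\mathbb C^*$, and normalize so that $x$ has label $1$. The two feet are $z_-=e^{-R/2}$ and $z_+=e^{R/2+O(\eta)}$. If $\sigma_i$ are the half-lengths, the hexagon cosine rule gives the complex length $d$ of a seam:
$$\cosh d=\frac{\cosh\sigma_1\cosh\sigma_2+\cosh\sigma_3}{\sinh\sigma_1\sinh\sigma_2},\qquad\text{so}\quad d=2e^{-R/2+O(\eta)}.$$
The cuff across the seam with foot $z$ runs from $z\coth(d/2)$ to $z\tanh(d/2)$. The triple is therefore $(O(e^{-R}),e^{O(\eta)},\infty)$, which lies within $O(\eta)$ of $x$ for large $R$. Choose $\eta_j\to0$, and then choose $R_j$ large enough. ∎

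**Lemma 4.** The set $\mathcal S_\epsilon^m$ is nonempty for every $\epsilon>0$.

*Proof.* Let $\mu_j=\sum_\Pi w_\Pi\mu_\Pi$ be the area-weighted average over the components of $F_j$. Let $\tau$ be the normalized Liouville measure of the totally geodesic ideal triangle $(0,1,\infty)$, viewed on $G$.

Move any ideal triangle of $\tilde S$ by an isometry so that its vertices are $0,1,\infty$. Geodesics of $\tilde S$ have curvature $O(\epsilon_j)$ in $\mathbb H^3$, so they lie within $O(\epsilon_j)$ of the hyperbolic geodesics with the same ends. As the second fundamental form tends to zero, the triangle converges locally in $C^1$ to the totally geodesic one. Its area is at most $\pi$, so no area escapes.

Hence, for $f\in C_c(\Gamma\backslash G)$, the number $\mu_j(f)$ differs by $o(1)$ from the mean of $\int f(xu)\,d\tau(u)$ over the triples $x$. This is a bounded continuous function of $x$ with integral $m(f)$. Proposition 3 gives $\mu_j\to m$.

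Let $f_T$ be the average of $f$ along the frame flow up to time $T$. Each $\mu_\Pi$ comes from a measure invariant under the geodesic flow of $S_\Pi$. For bounded time, that flow is uniformly $O(\epsilon_j)$-close to the frame flow. Thus $\mu_\Pi(f)=\mu_\Pi(f_T)+o(1)$ uniformly, and
$$\limsup_j\sum_\Pi w_\Pi|\mu_\Pi(f)-m(f)|\le m\big(|f_T-m(f)|\big).$$
By ergodicity, the right side tends to zero as $T\to\infty$. Applying this to finitely many $f$ at once gives components with $\mu_\Pi$ arbitrarily close to $m$. ∎

Part (A) now follows from (2) and Proposition 2.

If $h$ is hyperbolic of finite volume, Mostow–Prasad rigidity gives an isometry to $h_0$ homotopic to the identity. Then $E(h)=E_m(h)=2$. To settle the equality cases, it therefore suffices to prove strict inequality when $h$ is not hyperbolic.

## 4. Proof of (B)

Let $X=(\tilde M,h)$, with $\sec\le-1$. For distinct $p,q,z\in X$, let $\Delta$ be the geodesic cone from $z$ over $[p,q]$, and put
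$$D(p,q,z)=\int_\Delta\big(-1-\sec(T\Delta)\big)\ge0.$$
A ruled surface has Gauss curvature at most $\sec(T\Delta)$. Its intrinsic angle at $z$ is at least the angle in $X$. Gauss–Bonnet therefore gives
$$\operatorname{area}\Delta\le\pi-(\text{sum of the three angles in }X)-D(p,q,z). \tag{3}$$
For collinear points this holds with area and $D$ equal to zero.

Straighten the standard one-vertex triangulation of a genus $g$ surface, filling its $4g-2$ triangles by cones. This gives $a_h(\Pi)\le(4g-2)/(4g-4)$. Passing to finite-index subgroups gives $a(h)\le1$, so $E(h)\ge2$.

Now suppose that $h$ is bilipschitz to $h_0$, and that some orthonormal pair $u,v\in T_yX$ spans a plane of curvature less than $-1$. Let $\xi_1,\xi_2,\xi_3\in\partial X$ be the endpoints of the rays in the directions $-u,u,v$.

*Claim.* There are $c>0$ and a neighbourhood $U$ of $(\xi_1,\xi_2,\xi_3)$ in $\overline X^3$ such that $D\ge c$ on $U\cap X^3$.

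Parametrize $[p,q]$ by arclength as $\alpha(s)$, with $\alpha(0)$ nearest to $y$. Let $V=-\nabla d_z$, where $d_z$ is the distance to $z$. As $(p,q,z)\to(\xi_1,\xi_2,\xi_3)$, we have $\alpha'(0)\to u$ and $V(\alpha(0))\to v$.

Moreover, $\nabla V$ is uniformly bounded near $y$. Indeed, at each point $0\le\nabla^2d_z\le\nabla^2d_{z'}$, where $z'$ lies one unit along the geodesic towards $z$. So for a fixed small $\theta$, the patch
$$(s,t)\mapsto\exp_{\alpha(s)}(tV),\qquad 0\le s,t\le\theta,$$
has area at least $\theta^2/2$, and its tangent planes have curvature uniformly below $-1$. This proves the claim.

The bilipschitz hypothesis identifies $\partial X$ equivariantly with $\partial\mathbb H^3$. Thus $U$ determines a nonempty open subset of $\Gamma\backslash G$. By Proposition 3, for all large $j$, at least a fixed fraction $\beta>0$ of the pants of $F_j$ have a triple in this set. The same then holds for some component $S_\Pi$.

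Send each cuff of this component to its closed $h$-geodesic, which exists because $h$ is bilipschitz to $h_0$. Place one vertex on each cuff, with distinct images in $M$. Divide each pair of pants into five triangles, one of which has a vertex on each of the three cuffs and corresponds to a chosen hexagon.

Twist this triangulation $n$ times about each cuff, inside the pair of pants. The distinguished triangle then lifts with vertices $\gamma_i^ny_i$, for fixed points $y_i$ on the axes. These vertices tend to $\gamma_i^+$. Straighten all edges and fill by cones. For large $n$, a fraction at least $\beta$ of the pants contain a triangle with $D\ge c$.

At each of the three vertices of a pair of pants, the angles sum to at least $\pi$, since they connect the two opposite directions of a closed geodesic. By (3), each pair of pants has area at most $5\pi-3\pi-\sum D$. There are $|\chi(S_\Pi)|$ pairs of pants, so
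$$a_h(\Pi)\le1-\frac{\beta c}{2\pi}.$$
Letting $j\to\infty$ gives $a(h)<1$, and so $E(h)>2$. ∎

## 5. Area estimates

In this section $\Pi\in\mathcal S_{\epsilon_0}$, and $\mathrm{pr}:M_\Pi\to S$ is the normal projection. Every surface homotopic to $S$ projects onto $S$ with degree one.

**Lemma 5.** For each $\Lambda$ there are $r_0$ and a compact set $K\subset M$, independent of $\Pi$, with the following property. Any surface homotopic to $S$, of $h_0$-area at most $\Lambda|S|$, has $h_0$-area at least $|S|/4$ in the part of $\{|r|\le r_0\}$ lying over $K$.

*Proof.* By Lemma 1, half the area of $S$ lies over a fixed compact set $K_0$. By (1), the part of the surface with $|r|>r_0$ projects to a set of area at most $\Lambda|S|/(1+r_0^2/2)$. Choose $r_0$ to make this at most $|S|/4$. The rest of the surface must cover area at least $|S|/4$ over $K_0$. Since $\mathrm{pr}$ does not increase area, we may take $K$ to be the closed $r_0$-neighbourhood of $K_0$. ∎

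**Lemma 6.** If $h$ has bounded curvature and is bilipschitz to $h_0$, then a minimal immersion attains $\operatorname{area}_h(\Pi)$.

*Proof.* The manifold $(M_\Pi,h)$ has bounded curvature, and the volumes of its unit balls are bounded below. Hence it has bounded geometry.

Put $\Omega_k=\{|r|\le k\}$. Enlarge the metric on $\Omega_k\setminus\Omega_{k-1}$ to be a product near the boundary, and double $\Omega_k$. By Schoen–Yau [SY], this closed aspherical manifold contains a least-area immersion $\Sigma_k$ homotopic to $S$. Its area is at most $\operatorname{area}_h(S)$.

Fold the double and apply Lemma 5. It shows that $\Sigma_k$ meets a copy of $\Omega_{r_0}$, with $r_0$ independent of $k$. The monotonicity formula and the area bound then confine $\Sigma_k$ to a copy of $\Omega_{r_1}$, with $r_1$ independent of large $k$. Thus $\Sigma_k\subset\Omega_{r_1}$ minimizes area among surfaces in $\Omega_{k-1}$. The areas of the $\Sigma_k$ are eventually constant, so these surfaces minimize in $M_\Pi$. ∎

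We use the normalized Ricci flow, modified by a time-dependent vector field $W$:
$$\partial_th=-2\operatorname{Ric}-4h-\mathcal L_Wh. \tag{4}$$
The following computation goes back to Hamilton [Ha], and was applied to entropy in [Lo, LN].

**Lemma 7.** Let $h(t)$, $t\in[t_0,t_1]$, be a smooth solution of (4), uniformly bilipschitz to $h_0$, with $\mathrm{Sc}\ge-6$. Suppose its curvature and $\partial_th$ are bounded on compact subintervals of $(t_0,t_1]$. Then
$$e^t\big(a_{h(t)}(\Pi)-1\big)$$
is nonincreasing. If $h(t_0)$ is not hyperbolic, it decreases over $[t_0,t_1]$ by at least a constant $c>0$ independent of $\Pi$.

*Proof.* The function $A(t)=\operatorname{area}_{h(t)}(\Pi)$ is locally Lipschitz for $t>t_0$. As an infimum of continuous functions, it is upper semicontinuous at $t_0$.

At a time of differentiability, let $\Sigma$ be a minimizer. Then $A'$ equals the derivative of the area of the fixed surface $\Sigma$. The Lie derivative contributes nothing, by minimality. The Gauss equation and Gauss–Bonnet give
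$$A'=-\int_\Sigma\Big(\tfrac12\mathrm{Sc}+\sec(T\Sigma)+4\Big)\le2\pi|\chi|-A-\tfrac12\int_\Sigma(\mathrm{Sc}+6). \tag{5}$$
This proves monotonicity.

The function $u=\mathrm{Sc}+6\ge0$ satisfies
$$\partial_tu=\Delta u-W(u)-4u+2|\operatorname{Ric}+2h|^2.$$
If $h(t_0)$ is not hyperbolic, the strong maximum principle gives $u>0$ for all $t>t_0$. Lemma 5 applies to all the minimizers with a single $\Lambda$, and $u$ has a positive lower bound on $K\times[(t_0+t_1)/2,t_1]$. On this time interval the last integral in (5) is therefore at least a fixed positive multiple of $|\chi|$. ∎

From now on, norms, traces and derivatives are taken with respect to $h_0$. Since $M$ is complete and has finite volume, we may integrate by parts whenever the tensors and derivatives involved are bounded.

**Lemma 8.** Suppose $h=h_0+l$, where $|l|\le1/100$, $|\nabla l|\le B$, and $\nabla^2l$ is bounded. If $\mathrm{Sc}(h)\ge-6$, then
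$$a_m(h)\ge1-C(M,B)\,\|l\|_{H^2}^2.$$

*Proof.* Let $\varphi_r$ be the geodesic flow of $h_0$. On $T^1M$ define
$$w(v)=\frac{\sqrt{\det_{h_0}h}}{|v|_h}\in[0.9,1.1],\qquad\psi(v)=\inf_{r\in\mathbb R}(1+r^2/2)\,w(\varphi_rv).$$
The infimum is attained in $[-1,1]$, so $\psi$ is bounded and continuous.

By (1), the form $\mathrm{pr}^*dA=J^{-1}\iota_{\partial_r}\mathrm{vol}_{h_0}$ has $h$-norm $1/(Jw(\partial_r))$. Since $\partial_r=\varphi_r\nu$, the form $\mathrm{pr}^*(\psi(\nu)\,dA)$ has $h$-norm at most $1$. Integrating it over any surface homotopic to $S$ gives
$$\operatorname{area}_h(\Pi)\ge\int_S\psi(\nu)\,dA.$$
If $\mu_\Pi\to m$, the normals equidistribute for the Liouville probability measure $dv$. With (2), this yields
$$a_m(h)\ge\int\psi\,dv. \tag{6}$$

Put $b(v)=\max_{|r|\le1}|\partial_r\,w(\varphi_rv)|$. For $|r|\le1$,
$$(1+r^2/2)\,w(\varphi_rv)\ge w(v)-b(v)|r|+0.45\,r^2\ge w(v)-b(v)^2.$$
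The first two derivatives of $w$ along the flow are bounded by $C(|\nabla l|+|\nabla^2l|)$. The Sobolev inequality on $[-1,1]$ and the invariance of $dv$ give $\int b^2\,dv\le C\|l\|_{H^2}^2$. Also
$$w(v)=1+\tfrac12\operatorname{tr}l-\tfrac12l(v,v)+O(|l|^2).$$
Averaging over $v$, we obtain
$$\int\psi\,dv\ge1+\frac1{3\operatorname{vol}M}\int_M\operatorname{tr}l-C\|l\|_{H^2}^2. \tag{7}$$

Finally,
$$0\le\mathrm{Sc}(h)+6=\operatorname{div}\operatorname{div}l-\Delta\operatorname{tr}l+2\operatorname{tr}l+O\big(|l|^2+|\nabla l|^2+|l||\nabla^2l|\big).$$
Integration gives $\int_M\operatorname{tr}l\ge-C\|l\|_{H^2}^2$. Combine this with (6) and (7). ∎

## 6. Proofs of (D) and (C)

We use **Bamler's stability theorem** in the following form [Ba, Propositions 2.2, 2.3, 2.8 and Corollary 2.7; the uniform bound is obtained in §6].

Given $\delta>0$ and $n\ge2$, every metric $h$ sufficiently $C^0$-close to $h_0$ is the initial value of a smooth solution $h(t)=h_0+l_t$ of (4) on $[0,\infty)$ such that
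$$|l_t|\le\delta,\qquad|\nabla^il_t|\le C\min(t,1)^{-i/2}\quad(i\le n).$$
This solution differs from a normalized Ricci flow by diffeomorphisms. It satisfies
$$\partial_tl=\Delta l+2l-2(\operatorname{tr}l)h_0+B_1+\nabla^*B_2, \tag{8}$$
where $|B_1|\le C(|l|^2+|\nabla l|^2)$ and $|B_2|\le C|l||\nabla l|$, with universal $C$.

The bound $\mathrm{Sc}\ge-6$ is preserved along this flow. Indeed, any smooth complete unnormalized Ricci flow in dimension three that starts with $\mathrm{Sc}\ge-6$ satisfies $\mathrm{Sc}\ge-6/(1+4t)$ [Ch, Corollary 2.3]. So Lemma 7 applies.

Koiso's Weitzenböck identity (see [Ba, §2.3]) reads, in $L^2$ norms,
$$Q(l):=\|\nabla l\|^2-2\|l\|^2+2\|\operatorname{tr}l\|^2=\|l\|^2+\|\operatorname{tr}l\|^2+\|\operatorname{div}l\|^2+\|d^\nabla l\|^2. \tag{9}$$
Hence $\omega:=\inf Q(l)/\|l\|^2\ge1$. The next lemma is a standard energy argument; compare [SSS].

**Lemma 9.** Let $0<\omega'<\omega$. If $h$ is sufficiently $C^0$-close to $h_0$, then $\|l_t\|_{H^2}\le Ce^{-\omega't}$ for $t\ge1$.

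*Proof.* By (9), $\|l\|^2+\|\nabla l\|^2\le4Q(l)$. Pairing (8) with $l$ gives
$$\tfrac12\tfrac d{dt}\|l\|^2\le-(1-C\delta)Q(l)\le-(1-C\delta)\,\omega\|l\|^2.$$
Put $u_i=\|\nabla^il_t\|$. Integration by parts gives $u_i^2\le Cu_{i-1}u_{i+1}$, and hence $u_i\le Cu_0^{1-i/n}u_n^{i/n}$. Since $M$ has finite volume, $u_n$ is bounded for $t\ge1$. Choose $n$ and $\delta$ so that $(1-2/n)(1-C\delta)\omega\ge\omega'$. ∎

**Proof of (D).** Take $\omega'=3/4$ and $\delta\le1/100$, and suppose $h$ is not hyperbolic. Lemma 7 gives $c>0$ such that, for all $\Pi$ and all $t\ge1$,
$$a_h(\Pi)-1\ge c+e^t\big(a_{h(t)}(\Pi)-1\big). \tag{10}$$
With $t$ fixed, take the infimum over $\mathcal S^m_\epsilon$ and let $\epsilon\to0$. Lemmas 8 and 9 give
$$a_m(h)-1\ge c-Ce^te^{-3t/2}.$$
Now let $t\to\infty$. We get $a_m(h)>1$, so $E_m(h)<2$. ∎

For (C), note that $\mathfrak{so}(4,1)=\mathfrak{so}(3,1)\oplus V$ as a $\Gamma$-module, where $V=\mathbb R^{3,1}$. The hypothesis of (C) therefore implies $H^1(\Gamma;V)=0$. The next lemma combines a standard duality argument with Lafontaine's interpretation of Codazzi tensors.

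**Lemma 10.** If $H^1(\Gamma;V)=0$, then $M$ is closed and $\omega>1$.

*Proof.* Suppose $M$ has cusps, and let $N$ be its compact core. The module $V$ is self-dual and has no nonzero invariant vector. Thus $H^0(N;V)=H^3(N;V)=0$. Since $\chi(N)=0$, we get $\dim H^2(N;V)=\dim H^1(N;V)=0$.

By duality $H^3(N,\partial N;V)=0$, so $H^2(N;V)$ surjects onto $H^2(\partial N;V)\cong H^0(\partial N;V)^*$. The last space is nonzero, because each cusp group fixes a null vector. This contradiction shows that $M$ is closed.

If $\omega=1$, the infimum is attained by a smooth $l\ne0$. By (9), $\operatorname{tr}l=0$ and $d^\nabla l=0$. The flat bundle associated with $V$ is $TM\oplus\mathbb R$, with connection
$$\mathbf D_Y(Z,f)=(\nabla_YZ+fY,\;Yf+\langle Y,Z\rangle).$$
The one-form $Y\mapsto(l(Y),0)$ is closed, and hence exact. This means that $l=fh_0-\nabla^2f$ for some function $f$. Taking traces gives $\Delta f=3f$. Thus $f=0$ and $l=0$, a contradiction. ∎

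**Proof of (C).** By Lemma 10, $M$ is closed. Suppose $h$ is not hyperbolic.

We use Perelman's theorem [Pe] in the formulation of [B+, BBM]. There is a normalized Ricci flow with surgery on the fixed manifold $M$, starting at $h$, with finitely many surgeries in each bounded time interval. Each surgery replaces the metric by a pointwise smaller one and does not decrease $\min\mathrm{Sc}$. At suitable large times the metric is arbitrarily close to $h_0$, up to a diffeomorphism.

By Mostow rigidity we may take this diffeomorphism homotopic to the identity, so it does not affect the numbers $a_{h(t)}(\Pi)$. Fix $1<\omega'<\omega$. At a time when Lemma 9 applies, switch to Bamler's flow.

The bound $\mathrm{Sc}\ge-6$ holds throughout, and surgeries do not increase area. Lemma 7 therefore gives (10) for all large $t$. On a closed 3-manifold $H^2\subset C^0$, so (2) and Lemma 9 give
$$a(h(t))\ge1-C\|h(t)-h_0\|_{C^0}\ge1-Ce^{-\omega't}.$$
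Consequently $a(h)-1\ge c-Ce^{(1-\omega')t}$. Letting $t\to\infty$ gives $a(h)>1$, so $E(h)<2$. ∎
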